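\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{df}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

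\begin{document}

\title[Chow groups and upper motives over Laurent series fields]
{Chow groups and upper motives over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero containing all roots of unity, and let
$K=k((t_1))\cdots((t_r))$. We identify the Chow groups of every projective
homogeneous variety over $K$ with groups of cycles on a flag variety over $k$
which are invariant under a finite abelian group, taken modulo divisors of
semi-invariant functions. For $k$ algebraically closed we deduce a complete
computation of the Chow group of zero-cycles, valid in all Dynkin types: its
$p$-primary torsion is given by the lengths of the branches of an explicit finite
tree. Every finite abelian group occurs as the torsion subgroup for some product
of Severi--Brauer varieties. We also show that each element of
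$\GL_r(\widehat{\Z})$ induces an autoequivalence of the category of motives of
projective homogeneous varieties over $K$.
\end{abstract}

\maketitle

This paper is about the Chow groups of projective homogeneous varieties, and of
their upper motives, over the field $K=k((t_1))\cdots((t_r))$. De Clercq \cite{DC}
classified the upper motives of a projective linear group and showed that those
of a product of such groups are less rigid. We study the cycles on these motives
and the morphisms between them, for arbitrary semisimple groups.

Theorem \ref{main} describes the integral Chow groups of every projective
homogeneous variety over $K$, in every dimension, in terms of an action of a
finite abelian group on a flag variety over $k$. It plays for cycles the role
that Springer's residue forms play for quadratic forms. The description, ring
structure included, depends only on this action. We deduce in theorem \ref{auto}
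that an invertible monomial substitution in the variables $t_i$ preserves all
relations between motives, although such a substitution is in general not an
automorphism of $K$.

We then turn to the group $A_0(X)$ of zero-cycles of degree zero modulo rational
equivalence. It vanishes for Severi--Brauer varieties (Panin), for quadrics (Swan,
Karpenko), and for the further families treated in \cite{Kr1,CM,PSZ}. Examples
where it does not vanish are due to Vishik (see \cite{Kr1}) and to Chernousov and
Merkurjev \cite{CM}, and bounds on its exponent are given in \cite{Kr2,CRH}. These
works give no general formula for it. Theorems \ref{tree} and \ref{flag} provide
one over $K$ when $k$ is algebraically closed, for every semisimple group and
every type of parabolic subgroup. For products of generalized Severi--Brauer
varieties the formula is a matter of linear algebra (proposition \ref{gsb}), and
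every finite abelian group occurs (corollary \ref{all}). The results are limited
to iterated Laurent series fields. In positive dimension, theorem \ref{main}
reduces the problem to $k$ but is not an explicit computation.

The proofs have two ingredients. The first is a rigidity argument on a relative
curve, of the kind introduced by Suslin (see \cite{SV}, and \cite{HRO} for an
equivariant form). We apply it to invariant cycles modulo semi-invariant
functions, a construction used in \cite{FMSS} for connected solvable groups. The
second is the existence of equivariant curves on rationally connected varieties
\cite{GHS,TZ}. The idea of studying zero-cycles by connecting the fields over
which a variety has a point comes from \cite{CM,Kr1}. After the background of the
first section, we introduce invariant cycles in the second, compute Chow groups in
the third, and draw the consequences for motives in the last.

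\section{Context}

Throughout, $k$ is a field of characteristic zero containing all roots of unity,
and $K=k((t_1))\cdots((t_r))$. Varieties are smooth, projective and geometrically
connected. A \emph{flag variety} is a variety which is homogeneous under a
semisimple group. It becomes cellular over a finite extension of the base field.
If it has a rational point, it is rational, so that the degree map on $\CH_0$ is
injective. We refer to \cite{Fu} for Chow groups.

\textbf{Twisted forms.} Let $H$ be a finite abelian group and let
$\theta=(\theta_1,\dots,\theta_r)$ be characters $H\to k^\times$ which generate the
dual group. Then $H$ acts faithfully on
$$L=k((\tau_1))\cdots((\tau_r)),\qquad g\cdot\tau_i=\theta_i(g)\tau_i .$$

\begin{notation}
If $Y$ is a variety over $k$ with an action of $H$, we write $X_\theta(Y)=Y_L/H$.
This is a variety over $L^H$ which becomes isomorphic to $Y$ over $L$. When
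$H=\mu_e^r$ and the $\theta_i$ are the projections, we identify $L^H$ with $K$ by
$t_i=\tau_i^e$, and we write $X(Y)$. Thus $X(Y)$ is defined for every action of
$\widehat{\Z}(1)^r$ on $Y$ through a finite quotient. The same construction over
$k(\tau_1,\dots,\tau_r)$ gives a model of $X(Y)$ over $k(t_1,\dots,t_r)$.
\end{notation}

The following is a part of the acyclicity theorem of Gille and Pianzola
\cite[\S8]{GP}.

\begin{fact}\label{loop}
Let $G$ be a linear algebraic group over $k$. Every class in $H^1(K,G)$ is
represented by a continuous cocycle
$\widehat{\Z}(1)^r\times\Gal(\bar k/k)\to G(\bar k)$.
\end{fact}

Apply this to the automorphism group of a split flag variety. The restriction of
the cocycle to $\Gal(\bar k/k)$ defines a flag variety $Y$ over $k$, and its
restriction to $\widehat{\Z}(1)^r$ defines an action on $Y$. Hence \emph{every flag
variety over $K$ is of the form $X(Y)$ for a flag variety $Y$ over $k$}.

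\textbf{Rationally connected varieties.} We need four known results.

\begin{fact}\label{rc}
Assume that $k$ is algebraically closed. Let $Z$ be a rationally connected variety
over $k$ with an action of a finite group $G$.
\begin{enumerate}
\item If $G$ acts faithfully on a smooth projective connected curve $C$, there is
an equivariant morphism $C\to Z$.
\item If $G$ is cyclic, it has a fixed point on $Z$.
\item If $G$ is cyclic and $y,y'\in Z^G(k)$, there is an equivariant morphism
$\PP^1\to Z$ sending $0$ to $y$ and $\infty$ to $y'$, where $G$ acts on $\PP^1$
through a character.
\item There is a positive integer which kills $A_0(Z_F)$ for every extension $F/k$.
\end{enumerate}
\end{fact}

Assertion (i) is the theorem of Graber, Harris and Starr \cite{GHS}, applied to
$(Z\times C)/G\to C/G$. Assertion (ii) follows from (i) with $C=\PP^1$. Assertion
(iii) is due to Tian and Zong \cite{TZ}, and (iv) follows from the decomposition
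of the diagonal \cite{BS}.

\textbf{Motives.} As in \cite{DC}, $\CM(K;\Lambda)$ denotes the covariant category of
Chow motives with coefficients in a commutative ring $\Lambda$, and $M(X)[i]$ denotes
a Tate twist of the motive of $X$. The \emph{upper $p$-motive} $U_p(X)$ of a flag
variety $X$ is the indecomposable summand of $M(X)\in\CM(K;\Fp)$ defined by a
projector of multiplicity $1$ \cite{Ka}.

\section{Invariant cycles}

An \emph{$H$-field} is an extension $F/k$ on which $H$ acts by $k$-automorphisms, not
necessarily faithfully. An \emph{$H$-scheme} over $F$ is a projective $F$-scheme
with an action of $H$ compatible with the action on $F$. A \emph{function} on a
reduced scheme is a family of nonzero rational functions, one on each irreducible
component. It is \emph{semi-invariant of weight} $\chi$, for a character
$\chi:H\to k^\times$, if $g\cdot f=\chi(g)f$ for all $g\in H$.

\begin{df}
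Let $V$ be an $H$-scheme over $F$. Let $R_i(V)\subset Z_i(V)^H$ be the subgroup
generated by the divisors of semi-invariant functions on $H$-stable reduced closed
subschemes of pure dimension $i+1$. We set
$$C_i(V)=Z_i(V)^H/R_i(V).$$
\end{df}

It is enough to use subschemes whose components are permuted transitively by $H$.
For a variety $Y$ over $k$, the group $C_i(Y)$ depends only on the image of $H$ in
$\Aut(Y)$.

\begin{lem}\label{basic}
The groups $C_i$ are functorial for equivariant push-forward and for extension of
$H$-fields. If $H$ acts faithfully on $F$, pull-back is an isomorphism
$\CH_i(V/H)\to C_i(V)$.
\end{lem}

\begin{proof}
Let $f$ have weight $\chi$ on a subscheme $W$ whose components are permuted
transitively. By \cite[Proposition 1.4]{Fu}, the push-forward of $\dv f$ is either
zero or the divisor of the norm of $f$. In the second case $W$ has the same degree
$d$ over each component of its image, so the norm has weight $\chi^d$. The assertion
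on extension of fields is clear.

If $H$ acts faithfully on $F$, invariant cycles, stable subschemes and invariant
functions descend to $V/H$. By Kummer theory every character is the weight of some
$a\in F^\times$. Dividing a semi-invariant function by such a constant makes it
invariant and does not change its divisor.
\end{proof}

Let $f_1,f_2$ be functions on a reduced excellent scheme $\mathcal W$. At each point
$x$ of codimension one there is a tame symbol
$\partial_x\{f_1,f_2\}\in\kappa(x)^\times$. At a regular point it is the residue of
$$(-1)^{\ord_xf_1\ord_xf_2}\,f_1^{\ord_xf_2}f_2^{-\ord_xf_1},$$
and in general it is obtained by taking norms from the normalization. By
\cite[\S49]{EKM},
\begin{equation}\label{recip}
\sum_x\dv\bigl(\partial_x\{f_1,f_2\}\bigr)=0 .
\end{equation}

\begin{lem}\label{tame}
Suppose that $H$ acts on $\mathcal W$ by $k$-automorphisms and that $f_1,f_2$ are
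semi-invariant. Then the symbols $\partial_x\{f_1,f_2\}$, for $x$ in one orbit of $H$,
form a semi-invariant function on the closure of this orbit.
\end{lem}

\begin{proof}
The orders $n_j=\ord_xf_j$ are constant on the orbit. The symbol is
bimultiplicative and antisymmetric, and $\partial_x\{c,f\}=c^{\ord_xf}$ for
$c\in k^\times$. So if $f_j$ has weight $\chi_j$, the symbols have weight
$\chi_1^{n_2}\chi_2^{-n_1}$.
\end{proof}

Let $F$ be an $H$-field, let $\tau$ be a variable on which $H$ acts through a
character, and let $E$ be $F(\tau)$ or $F((\tau))$. Let $R\subset E$ be the valuation
ring of $\tau$. For an $H$-scheme $V$ over $F$, the specialization
$\spe_\tau:Z_i(V_E)\to Z_i(V)$ sends an integral subscheme to the divisor of $\tau$ on
its closure in $V_R$. It commutes with extension of $F$ and with passage from
$F(\tau)$ to $F((\tau))$.

\begin{prop}\label{special}
Let $V$ be an $H$-scheme over $F$.
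\begin{enumerate}
\item Specialization induces a map $\spe_\tau:C_i(V_E)\to C_i(V)$, which is left
inverse to extension of scalars.
\item For two variables $\tau_1,\tau_2$ on which $H$ acts through characters, the maps
$\spe_{\tau_1}\spe_{\tau_2}$ and $\spe_{\tau_2}\spe_{\tau_1}$ from
$C_i(V_{F(\tau_1,\tau_2)})$ to $C_i(V)$ are equal.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $f$ be semi-invariant on $W\subset V_E$. Apply \eqref{recip} to $\{f,\tau\}$
on the closure of $W$ in $V_R$. The points $x$ of the generic fibre contribute
$-\spe_\tau(\dv f)$. The other points $x$ are the generic points of the special
fibre, and by lemma \ref{tame} they contribute an element of $R_i(V)$. So
$\spe_\tau(\dv f)\in R_i(V)$. The last assertion already holds for cycles.

(ii) Let $Z$ be the union of an orbit of integral subschemes of dimension $i$. Apply
\eqref{recip} to $\{\tau_1,\tau_2\}$ on the closure of $Z$ over the local ring of
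$\Aff^2_F$ at the origin. The points $x$ above the generic point of $\{\tau_2=0\}$
contribute $\spe_{\tau_1}\spe_{\tau_2}[Z]$. Those above the generic point of
$\{\tau_1=0\}$ contribute $-\spe_{\tau_2}\spe_{\tau_1}[Z]$. Those above the origin
contribute an element of $R_i(V)$, and all other symbols are trivial.
\end{proof}

\section{Chow groups of twisted flag varieties}

In this section we first compare the groups $C_i(Y)$ with the Chow groups of the
twisted forms of $Y$, and then compute them for $i=0$.

\textbf{Cycles of arbitrary dimension.} By lemma \ref{basic}, extension of scalars
from $k$ to $L$ gives a map $C_i(Y)\to C_i(Y_L)=\CH_i(X_\theta(Y))$.

\begin{theo}\label{main}
Let $Y$ be a variety over $k$ with an action of $H$. For every $i$, the map
$$C_i(Y)\longrightarrow\CH_i(X_\theta(Y))$$
is injective, and its image is a direct summand with a divisible complement. If $Y$
is a flag variety, the map is an isomorphism.
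\end{theo}

The theorem rests on the following rigidity statement.

\begin{prop}\label{rigid}
Let $V$ be an $H$-scheme over an $H$-field $F$, and let $E=F((\tau))$, where $H$ acts on
$\tau$ through a character. The kernel of $\spe_\tau:C_i(V_E)\to C_i(V)$ is divisible.
\end{prop}

\begin{proof}
Put $R=F[[\tau]]$ and fix $n\geq1$. Let $Z\subset V_E$ be the union of an orbit of
integral subschemes of dimension $i$. Its closure in $V_R$ is flat over $R$. Let
$Z_0$ be the special fibre, so that $\spe_\tau[Z]=[Z_0]$. The kernel of $\spe_\tau$ is
isomorphic to the cokernel of extension of scalars, so it suffices to prove that
$[Z]-[Z_0]_E$ is divisible by $n$ in $C_i(V_E)$.

\emph{Step 1: a curve joining $Z$ to $Z_0$.} The closure of $Z$ defines an
equivariant morphism from $\Spec R$ to the Hilbert scheme of $V$. Let $S_0$ be the
reduced closure of its image. This is an integral projective scheme over $F^H$ on
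which $H$ acts, so it has an equivariant resolution of singularities $S$ \cite{Ko}.
Our morphism is dominant onto $S_0$, hence lifts uniquely to an equivariant
morphism $\iota:\Spec R\to S$. The image $s_0$ of the closed point is $F$-rational
and fixed by $H$.

Replace $S$ by a stable affine neighbourhood of $s_0$. The ideal of $s_0$ is spanned
over $k$ by semi-invariant elements, so there is a regular system of parameters
$x_1,\dots,x_m$ at $s_0$ consisting of such elements. After passing to a smaller
stable neighbourhood, they define an \'etale morphism $S\to\Aff^m_F$. Write
$\iota^*x_j=\tau y_j$ with $y_j\in R$. Let $H$ act on $\Aff^1_R=\Spec R[s]$, giving $s$
the same weight as $\tau$. The morphism $\Aff^1_R\to\Aff^m_F$ defined by $x_j=sy_j$ is
then equivariant. The fibre product $\Aff^1_R\times_{\Aff^m_F}S$ is \'etale over
$\Aff^1_R$ and has two equivariant sections over $R$:
$$P_0=(s=0,\ s_0),\qquad P_1=(s=\tau,\ \iota).$$
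They meet the special fibre at the same point $z$.

Let $\mathcal C$ be the connected component containing $z$, and let
$\overline{\mathcal C}$ be the normalization of $\PP^1_R$ in the function field of
$\mathcal C$. It is projective over $R$, it carries an action of $H$, and it contains
$\mathcal C$ as an open subscheme. Its generic fibre $C$ is a smooth projective
integral curve over $E$.

\emph{Step 2: dividing $P_1-P_0$ by $n$.} Cover the $\tau$-adic completion of
$\overline{\mathcal C}$ by two stable open sets. The first is the special fibre of
$\mathcal C$ with the zeros of $s$ other than $z$ removed. The second is the
complement of $z$. The line bundle $\mathcal O(P_1-P_0)$ has the invariant
generators $s/(s-\tau)$ and $1$ on these sets. On their intersection, the transition
function $(1-\tau/s)^{-1}$ has the invariant $n$-th root $(1-\tau/s)^{-1/n}$, given by
the binomial series.

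Gluing with this root gives an $H$-linearized formal line bundle $\mathcal M$ and an
equivariant isomorphism $\mathcal M^{\otimes n}\simeq\mathcal O(P_1-P_0)$. By
Grothendieck's existence theorem these data are algebraic. The rational sections of
$\mathcal M$ form a $k$-linear representation of $H$, so there is a nonzero
semi-invariant one. Its divisor $D$ on $C$ is invariant, and its $n$-th power gives a
semi-invariant function $f$ on $C$ with
$$P_1-P_0+\dv f=nD .$$

\emph{Step 3: conclusion.} The rational map from $C$ to $S_0$ extends to an
equivariant morphism. We obtain a stable subscheme $\mathcal Z\subset V\times_FC$, flat
over $C$, with fibres $Z$ at $P_1$ and $(Z_0)_E$ at $P_0$. Both $P_1$ and the generic
point of $C$ map to the generic point of $S_0$. So the generic fibre of $\mathcal Z$,
like $Z$, is reduced of pure dimension $i$. By flatness $\mathcal Z$ is reduced of
pure dimension $i+1$.

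Pull the relation of step 2 back to $\mathcal Z$ and push it forward to $V_E$. By lemma
\ref{basic} the term $\dv f$ goes to $R_i(V_E)$. Hence $[Z]-[Z_0]_E$ is $n$ times the
class of the invariant cycle obtained from $D$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\spe=\spe_{\tau_1}\cdots\spe_{\tau_r}:C_i(Y_L)\to C_i(Y)$. Applying propositions
\ref{special} and \ref{rigid} to each variable, we see that $\spe$ is left inverse to
extension of scalars and that its kernel $N$ is divisible.

Suppose that $Y$ is a flag variety. Choose a finite extension $k'/k$ over which $Y$ is
cellular, and put $L'=L\otimes_kk'$. The specialization
$\CH_i(Y_{L'})\to\CH_i(Y_{k'})$ is an isomorphism, so $N$ maps to zero in
$\CH_i(Y_{L'})$. Thus $N$ is killed by $[L':L^H]$. Being divisible, it is zero.
\end{proof}

Invariant cycles cannot in general be moved to meet properly. Theorem \ref{main}
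nevertheless provides an intersection product on $C_*(Y)$, and this product is
canonical.

\begin{prop}\label{product}
Let $Y$ be a flag variety over $k$ with an action of $H$. The product $*_\theta$ on
$C_*(Y)$ transported from $\CH_*(X_\theta(Y))$ depends neither on $\theta$ nor on $r$.
\end{prop}

\begin{proof}
Let $E=k(\tau_1,\dots,\tau_r)$. By lemma \ref{basic}, $C_*(Y_E)$ is the Chow ring of
$Y_E/H$, and extension of scalars to $L$ is a ring homomorphism. Hence
$$\alpha*_\theta\beta=\spe_{\tau_1}\cdots\spe_{\tau_r}(\alpha_E\cdot\beta_E).$$
By proposition \ref{special}(i), the right side is unchanged if we append a character
at the end of $\theta$. By proposition \ref{special}(ii), it is unchanged if we permute
the characters. For two generating families $\theta,\theta'$ we therefore have
$*_\theta=*_{(\theta,\theta')}=*_{(\theta',\theta)}=*_{\theta'}$.
\end{proof}

\textbf{Zero-cycles.} \emph{In the rest of this section $k$ is algebraically closed.}
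Let $H$ be an abelian group of order $p^N$, with $p$ prime, acting on a variety $Y$
over $k$.

\begin{df}\label{link}
A \emph{marked point of level $n$} is a pair $(B,y)$, where $B\subset H$ is a subgroup
of index $p^n$ and $y\in Y^B(k)$. Two marked points $(B,y)$ and $(B',y')$ of the same
level are \emph{linked} if there are a subgroup $B_0\subset B\cap B'$ and an element
$g\in H$ such that
\begin{enumerate}
\item the groups $B/B_0$ and $B'/B_0$ are cyclic;
\item the points $y$ and $gy'$ lie on the same connected component of $Y^{B_0}$.
\end{enumerate}
We denote by $\Pi_n$ the set of classes $[B,y]$ of marked points of level $n$ for the
equivalence relation generated by links.
\end{df}

For $n<N$ and $c=[B,y]\in\Pi_n$, put $c^+=[B_1,y]\in\Pi_{n+1}$, where $B_1\subset B$ has
index $p$. Two choices of $B_1$ are linked through their intersection. The
construction also respects links: if $B_0\neq B$, choose both subgroups of index $p$ to
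contain $B_0$; if $B_0=B=B'$, choose them equal. So $c^+$ is well defined.

The set $\Pi_N$ has one element, since $Y$ is connected. The edges $c\to c^+$ therefore
make $\bigsqcup_n\Pi_n$ a finite rooted tree $T(Y,H)$. Its \emph{leaves} are the
vertices which are not of the form $c^+$.

\begin{notation}
List the leaves $c_0,\dots,c_m$ in order of non-decreasing level. For $j\geq1$, follow
the path from $c_j$ to the root until it first meets the path from one of
$c_0,\dots,c_{j-1}$. Let $\ell_j\geq1$ be the number of edges traversed. We call
$\ell_1,\dots,\ell_m$ the \emph{branch lengths} of the tree. They are the lengths of the
finite bars of its barcode, in the sense of persistent homology \cite{ZC}.
\end{notation}

\begin{theo}\label{tree}
Let $H$ be an abelian $p$-group acting on a variety $Y$ over $k$. Assume that for every
subgroup $B\subset H$ the connected components of $Y^B$ are rationally connected. Then
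$C_0(Y)=\CH_0(X_\theta(Y))$, and this group is generated by the vertices $c$ of $T(Y,H)$
subject only to the relations $c^+=pc$. Consequently
$$A_0(X_\theta(Y))\simeq\Z/p^{\ell_1}\oplus\dots\oplus\Z/p^{\ell_m}.$$
\end{theo}

The vertex $[B,y]$ will correspond to the invariant cycle
$$e(B,y)=\sum_{g\in H/B}[gy].$$
We first show that this makes sense.

\begin{lem}\label{linked}
Under the assumptions of theorem \ref{tree}, linked marked points $(B,y)$ and $(B',y')$
satisfy $e(B,y)=e(B',y')$ in $C_0(Y)$.
\end{lem}

\begin{proof}
Let a subgroup $H_1\subset H$ act on a smooth projective connected curve $C$. Let
$\nu:C\to Y$ be an $H_1$-equivariant morphism, and let $f$ be an $H_1$-semi-invariant
function on $C$. The weight of $f$ extends to a character of $H$, so $f$ extends to a
semi-invariant function on the induced curve $H\times^{H_1}C$. By lemma \ref{basic},
\begin{equation}\label{induce}
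\sum_{g\in H/H_1}g\,\nu_*(\dv f)=0\quad\text{in }C_0(Y).
\end{equation}

Since $e(B',gy')=e(B',y')$, we may assume that $y$ and $y'$ lie on the same component $Z$
of $Y^{B_0}$. The group $G=BB'/B_0$ acts on $Z$. It is generated by the cyclic groups
$\bar B=B/B_0$ and $\bar B'=B'/B_0$, which have the same order $q$.

By fact \ref{rc}(iii), any two points of $Z^B$ are the images of $0$ and $\infty$ under a
$B$-equivariant morphism $\PP^1\to Z$. Apply \eqref{induce} with $H_1=B$ to the coordinate
of $\PP^1$. It shows that the class of $e(B,y)$ does not depend on $y\in Z^B$. The same
holds for $B'$. This settles the case $q=1$.

Assume $q>1$. The characters of $G$ which are not injective on $\bar B$ form a proper
subgroup of the dual group, and so do those which are not injective on $\bar B'$. A
group is not the union of two proper subgroups, so some character $\chi$ is injective
on both. Choose generators $b$ of $\bar B$ and $b'$ of $\bar B'$ with $\chi(bb')=1$. Let
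$C\to\PP^1$ be the connected $G$-cover with local monodromies $b$, $(bb')^{-1}$, $b'$ above
$0$, $1$, $\infty$, and no other branch point.

The subcover $C/\ker\chi$ is cyclic of degree $q$ and is branched only above $0$ and
$\infty$. So the coordinate of $\PP^1$ has a $q$-th root $f$ on $C$, which is
semi-invariant. Choose points $x$ above $0$ and $x'$ above $\infty$. Their stabilizers are
$\bar B$ and $\bar B'$, and
$$\dv f=\sum_{g\in G/\bar B}[gx]-\sum_{g\in G/\bar B'}[gx'] .$$
By fact \ref{rc}(i) there is an equivariant morphism $\nu:C\to Z$. Now \eqref{induce} with
$H_1=BB'$ gives $e(B,\nu(x))=e(B',\nu(x'))$. Since $\nu(x)\in Z^B$ and $\nu(x')\in Z^{B'}$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{tree}]
Specialization preserves degrees, so the divisible complement $\ker(\spe)$ of theorem
\ref{main} lies in $A_0(X_\theta(Y))$. This group has finite exponent, by fact
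\ref{rc}(iv) and a transfer from $L$ to $L^H$. Hence $C_0(Y)=\CH_0(X_\theta(Y))$.

Let $Q$ be the group with the presentation of the statement. By lemma \ref{linked}, $e$
defines a homomorphism $Q\to C_0(Y)$. It is surjective, because $Z_0(Y)^H$ is freely
generated by the orbits $e(H_y,y)$, where $H_y$ is the stabilizer of $y$. Define
$\psi:Z_0(Y)^H\to Q$ by sending such an orbit to $[H_y,y]$. For every marked point,
$$\psi(e(B,y))=[H_y:B]\,[H_y,y]=[B,y].$$
To prove that $Q\to C_0(Y)$ is injective, it remains to show that $\psi$ kills $R_0(Y)$.

Let $f$ be a semi-invariant function on a stable curve $W\subset Y$ whose components are
permuted transitively. Let $\nu:C\to Y$ be the normalization of one component, $H_1$ its
stabilizer, and $B_0$ the kernel of the action of $H_1$ on $C$. Then $\nu(C)$ lies in one
component of $Y^{B_0}$. We may assume that $f$ is not constant on $C$. Write its divisor
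on $C$ as
$$\sum_jn_j\sum_{g\in H_1/B_j}[gx_j],$$
where $B_j\subset H_1$ is the stabilizer of $x_j$, and where $B_1$ has the largest order
among these stabilizers. The divisor of $f$ on $W$ is $\sum_jn_je(B_j,\nu(x_j))$.

Each $B_j/B_0$ acts faithfully on the tangent line at $x_j$, so it is cyclic. Let $B'_j$ be
the subgroup between $B_0$ and $B_1$ with the same order as $B_j$. The marked points
$(B_j,\nu(x_j))$ and $(B'_j,\nu(x_1))$ are linked. Therefore
$$\psi(\dv f)=\Bigl(\sum_jn_j\frac{|B_1|}{|B_j|}\Bigr)[B_1,\nu(x_1)].$$
This is zero, because the divisor of $f$ on $C$ has degree zero. Thus $Q\simeq C_0(Y)$.

Finally, let $a_j$ be the level of the leaf $c_j$. Express each vertex as a multiple of
the first leaf whose path contains it. This leaves the generators $c_0,\dots,c_m$ and one
relation for each $j\geq1$, of the form
$$p^{\ell_j}\bigl(c_j-p^{a_j-a_i}c_i\bigr)=0\qquad\text{with }i<j .$$
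A triangular change of basis gives $Q\simeq\Z\oplus\bigoplus_j\Z/p^{\ell_j}$. The kernel of
the degree map is the torsion subgroup.
\end{proof}

\textbf{Zero-cycles on flag varieties.} For flag varieties the assumption of theorem
\ref{tree} always holds, and the marked points can be replaced by subgroups.

\begin{theo}\label{flag}
Let $X=X(Y)$ be any flag variety over $K$, and let $P$ be the Sylow $p$-subgroup of the
image of $\widehat{\Z}(1)^r$ in $\Aut(Y)$.
\begin{enumerate}
\item The vertices of level $n$ of $T(Y,P)$ are the classes of subgroups $B\subset P$ of
index $p^n$ with $Y^B\neq\emptyset$, for the equivalence generated by the following
relation: there is a subgroup $B_0\subset B\cap B'$ such that $B/B_0$ and $B'/B_0$ are
cyclic and $BB'$ stabilizes a connected component of $Y^{B_0}$.
\item The $p$-primary part of $A_0(X)$ is $\Z/p^{\ell_1}\oplus\dots\oplus\Z/p^{\ell_m}$,
where $\ell_1,\dots,\ell_m$ are the branch lengths of $T(Y,P)$.
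\end{enumerate}
In particular $A_0(X)$ is finite.
\end{theo}

\begin{proof}
Let $B\subset\Aut(Y)$ be finite. It acts by conjugation on $G=\Aut(Y)^\circ$. For
$y\in Y^B$ the surjection $\mathrm{Lie}(G)\to T_yY$ is equivariant, so it remains
surjective on $B$-invariants. The orbits of $(G^B)^\circ$ in $Y^B$ are therefore open. So
the components of $Y^B$ are homogeneous under a connected linear group, hence
rationally connected. Theorem \ref{tree} thus applies to $P$, with any generating family
$\theta$ of characters.

(i) Distinct vertices $c,c'$ of the same level have distinct classes in $C_0(Y)$. Indeed,
let $v$ be the last vertex of the path from $c$ which is not on the path from $c'$, and
let $b$ be its level. Send a vertex of level $a$ to $p^{a-b-1}\in\mathbb Q/\Z$ if its path
contains $v$, and to $0$ otherwise. This respects the relations and separates $c$ from
$c'$.

Now let $y,y'\in Y^B(k)$. They define two $L^B$-points of the flag variety $X_\theta(Y)$,
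which are rationally equivalent over $L^B$. Their push-forwards to $X_\theta(Y)$ are
$e(B,y)$ and $e(B,y')$. Hence $[B,y]=[B,y']$, and a vertex depends only on the subgroup.

A link as in definition \ref{link} provides a component of $Y^{B_0}$ stable under $BB'$.
Conversely, if $B/B_0$ and $B'/B_0$ are cyclic, such a component contains a point fixed by
$B$ and a point fixed by $B'$, by fact \ref{rc}(ii).

(ii) Let the action factor through $H=\mu_e^r$, let $H_p$ be the Sylow $p$-subgroup of
$H$, and put $K'=L^{H_p}$. By theorem \ref{main}, $\CH_0(X_{K'})$ is the group $C_0(Y)$ for
the action of $H_p$, which is the same as for the action of $P$. An element $g\in H$ sends
$e(B,y)$ to $e(B,gy)$, so by (i) the group $\Gal(K'/K)$ acts trivially on $\CH_0(X_{K'})$.
Since $[K':K]$ is prime to $p$, we get
$\CH_0(X)\otimes\Z_{(p)}\simeq\CH_0(X_{K'})\otimes\Z_{(p)}$, and we conclude by theorem
\ref{tree}.
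\end{proof}

\textbf{Products of generalized Severi--Brauer varieties.} Let $A_1,\dots,A_s$ be central
simple $K$-algebras, and let $X(d_i;A_i)$ be the variety of right ideals of reduced
dimension $d_i$ in $A_i$. By fact \ref{loop}, there are projective representations $V_i$
of $\widehat{\Z}(1)^r$ over $k$ such that
$$X(d_1;A_1)\times\dots\times X(d_s;A_s)=X(Y),\qquad
Y=\Gr(d_1,V_1)\times\dots\times\Gr(d_s,V_s).$$
We assume $0<d_i<\deg A_i$, and we let $P$ be as in theorem \ref{flag}. Commutators of
lifts to $\GL(V_i)$ define an alternating form $\omega_i:P\times P\to k^\times$.

\begin{notation}
For subgroups $B_0\subset B_1\subset P$, let $N_i$ be the radical of the restriction of
$\omega_i$ to $B_0$, and let $N_i^\perp$ be its orthogonal in $P$ for $\omega_i$. We put
$$\nu_i(B_0,B_1)=[B_0:N_i]^{1/2}\,[B_1:B_1\cap N_i^\perp].$$
\end{notation}

\begin{prop}\label{gsb}
The group $B_1$ stabilizes a connected component of $Y^{B_0}$ if and only if
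$\nu_i(B_0,B_1)$ divides $d_i$ for every $i$. In particular $Y^B\neq\emptyset$ if and only
if $\nu_i(B,B)$ divides $d_i$ for every $i$.
\end{prop}

\begin{proof}
We may treat one factor at a time, and we drop the index $i$. Let $\widetilde B_0$ be the
central extension of $B_0$ by $k^\times$ which acts on $V$. Its centre is the preimage
$\widetilde N$ of $N$. Its irreducible representations on which $k^\times$ acts by the
identity character all have dimension $\delta=[B_0:N]^{1/2}$, and they are classified by
their central characters $\xi$.

Let $m_\xi$ be the multiplicity of $\xi$ in $V$. The fixed points of $B_0$ on $\Gr(d,V)$ are
the subrepresentations of dimension $d$. So the components of the fixed locus are the
products $\prod_\xi\Gr(n_\xi,m_\xi)$, with $0\leq n_\xi\leq m_\xi$ and $\delta\sum n_\xi=d$.
An element $b\in B_1$ multiplies $\xi$ by $\omega(b,\cdot)|_N$, up to inversion, and
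preserves the multiplicities $m_\xi$. All orbits of $B_1$ on the characters $\xi$ thus have
size $\varepsilon=[B_1:B_1\cap N^\perp]$. An invariant family $(n_\xi)$ exists exactly when
$\delta\varepsilon$ divides $d$.
\end{proof}

For a product of classical Severi--Brauer varieties, all $d_i$ are $1$ and the rule is
simpler. The subgroups $B$ are those on which every $\omega_i$ vanishes. Two of them, of the
same order, are related when $B/(B\cap B')$ and $B'/(B\cap B')$ are cyclic.

\textbf{Some examples.} Write $(a,b)_p$ for the symbol algebra of degree $p$.

\begin{ex}\label{blocks}
Fix integers $\ell_1,\dots,\ell_m\geq1$ and an integer $\ell_0\geq\max_j\ell_j$. Split the
variables into blocks $I_0,\dots,I_m$, with $\ell_j+1$ variables in $I_j$. Let $X$ be the
product of the Severi--Brauer varieties of all the symbols $(t_\alpha,t_\beta)_p$ with
$\alpha$ and $\beta$ in different blocks. Then
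$$A_0(X)\simeq\Z/p^{\ell_1}\oplus\dots\oplus\Z/p^{\ell_m}.$$

Indeed, $P=\bigoplus_j\Fp^{I_j}$, and the forms are $v_\alpha w_\beta-v_\beta w_\alpha$ with
$\alpha,\beta$ in different blocks. Let $B$ be a subspace on which they all vanish. Suppose
that $B$ contains a vector $v$ with $v_\alpha v_\beta\neq0$ for some $\alpha,\beta$ in
different blocks. If $w\in B$ and $w_\alpha=0$, then $w$ vanishes outside the block of
$\alpha$. In particular $w_\beta=0$, so $w$ also vanishes outside the block of $\beta$, and
$w=0$. Hence $B$ is a line.

It follows that the isotropic subspaces of dimension $d\geq2$ are the $d$-dimensional
subspaces of the $\Fp^{I_j}$. Those in one block form a single class, since any two are
joined by a chain in which consecutive members meet in codimension one. Those in
different blocks meet in $0$ and are not related. Any two lines are related. So the
leaves are the $\Fp^{I_j}$, and the path from $\Fp^{I_j}$ meets the others after $\ell_j$
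steps.
\end{ex}

For instance, the product of the four conics attached to $(a,c)_2$, $(a,d)_2$, $(b,c)_2$,
$(b,d)_2$ over $k((a))((b))((c))((d))$ has $A_0=\Z/2$. A generator is the difference of two
closed points with residue fields $K(\sqrt a,\sqrt b)$ and $K(\sqrt c,\sqrt d)$.

\begin{cor}\label{all}
Every finite abelian group is isomorphic to $A_0(X)$ for some $r$ and some product $X$ of
Severi--Brauer varieties of algebras of prime degree over $K$.
\end{cor}

\begin{proof}
Take the product of the varieties of example \ref{blocks}, one for each primary component
of the group, in disjoint sets of variables. The Sylow $p$-subgroup acts trivially on the
factors which belong to other primes. So these factors do not change the tree at $p$,
and theorem \ref{flag} applies.
\end{proof}

\section{Consequences on motives}

We now interpret the previous results in the category of motives. Let
$\CM_h(K;\Lambda)\subset\CM(K;\Lambda)$ be the full subcategory of direct summands of finite
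sums of Tate twists of motives of flag varieties. It is stable under tensor product.

\textbf{Morphisms and monomial substitutions.} Here $k$ is again any field of
characteristic zero containing all roots of unity. If $\widehat{\Z}(1)^r$ acts on $Y$ and
$\sigma\in\GL_r(\widehat{\Z})$, we write $Y^\sigma$ for $Y$ with the action precomposed by
$\sigma$.

\begin{theo}\label{auto}
Let $\Lambda$ be a commutative ring.
\begin{enumerate}
\item For flag varieties $Y,Y'$ over $k$ with actions of $\widehat{\Z}(1)^r$,
$$\Hom\bigl(M(X(Y))[i],M(X(Y'))[j]\bigr)=C_{\dim Y+i-j}(Y\times Y')\otimes\Lambda .$$
Every such morphism comes from a morphism between the motives of the models over
$k(t_1,\dots,t_r)$.
\item For each $\sigma\in\GL_r(\widehat{\Z})$ there is a $\Lambda$-linear tensor
autoequivalence of $\CM_h(K;\Lambda)$ which sends $M(X(Y))[i]$ to a motive isomorphic to
$M(X(Y^\sigma))[i]$, for all $Y$ and $i$.
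\end{enumerate}
\end{theo}

\begin{proof}
Assertion (i) is theorem \ref{main} for $Y\times Y'$, since invariant cycles already
descend to the models.

For (ii), consider the category whose objects are the pairs $(Y,i)$ and whose morphisms
are the groups in (i). By fact \ref{loop}, its additive and idempotent completion is
equivalent to $\CM_h(K;\Lambda)$. Its composition and tensor product are built from
pull-backs along projections, push-forwards and intersection products.

Replacing every action by its precomposition with $\sigma$ changes neither the invariant
cycles nor the semi-invariant functions. It does not change pull-backs or push-forwards,
which are defined on cycles. It amounts to a change of the generating family $\theta$, so
by proposition \ref{product} it does not change intersection products either. Hence
$(Y,i)\mapsto(Y^\sigma,i)$, with the identity on morphisms, is a tensor automorphism of this
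category.
\end{proof}

For a product of generalized Severi--Brauer varieties of tensor products of symbols in
the $t_i$, passing from $Y$ to $Y^\sigma$ means applying a monomial substitution to the
entries of the symbols. The substitution may permute the variables, or raise one of
them to a power prime to the degrees. Theorem \ref{auto} shows that complete motivic
decompositions, isomorphisms between summands, and the Chow groups of these summands are
all preserved.

\textbf{Zero-cycles on upper motives.} Assume that $k$ is algebraically closed. The
branch lengths turn out to be invariants of the upper motive.

\begin{theo}
Let $X$ be a flag variety over $K$, and let $\ell_1,\dots,\ell_m$ be the branch lengths of
its tree at $p$, as in theorem \ref{flag}.
\begin{enumerate}
\item The $\Fp$-vector space $\CH_0(U_p(X);\Fp)$ has dimension $m+1$, the number of leaves.
\item Up to order, the integers $\ell_1,\dots,\ell_m$ depend only on $U_p(X)$.
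\item Every finite family of positive integers occurs, for some $r$ and some $X$ which is
homogeneous under a product of groups $\PGL_1(A)$ with $\deg A=p$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\pi$ be a correspondence of degree $0$ from $X$ to $X$, with integral or finite
coefficients, and let $\mu$ be its multiplicity. Since $\CH_0(X_{K(X)})=\Z$, the class
$\pi-\mu\Delta_X$ is supported on $D\times X$ for a proper closed subset $D\subset X$. Every
zero-cycle on $X$ can be moved off $D$, so $\pi$ acts on zero-cycles as multiplication by
$\mu$.

The projector of $U_p(X)$ has multiplicity $1$. Hence $\CH_0(U_p(X);\Fp)=\CH_0(X)/p$, and (i)
follows from theorem \ref{flag}.

If $U_p(X)\simeq U_p(X')$, there are integral correspondences between $X$ and $X'$, in both
directions, of multiplicities prime to $p$ \cite[Corollary 2.15]{Ka}. Their two composites
also have multiplicities prime to $p$. So $\CH_0(X)\otimes\Z_{(p)}$ and
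$\CH_0(X')\otimes\Z_{(p)}$ are isomorphic, which gives (ii).

Assertion (iii) is example \ref{blocks}.
\end{proof}

\end{document}
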